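\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[bookmarks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\rc}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[A short proof of dynamical stability]{A short proof of dynamical stability for algebraic Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
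We show that a strictly linearly stable Ricci soliton of bounded geometry is dynamically stable under the curvature-normalized Ricci--DeTurck flow. The proof is a single contraction argument on the whole time axis, based on the energy identity and the local Schauder estimate. It gives the theorem of Williams and Wu on algebraic solitons and removes their restriction to compactly supported perturbations. It also gives their theorem on Einstein metrics, with a correction: exponential decay in a weighted H\"older norm holds exactly when it holds for the linearized flow. An example on hyperbolic space shows that the correction is needed.
\end{abstract}

\maketitle

\section{Introduction}

When does linear stability of a non-compact Ricci soliton force nearby solutions of Ricci flow to converge to it? For compact Ricci-flat metrics, Guenther, Isenberg, and Knopf \cite{GIK02} approached this question through maximal regularity and a theorem of Simonett \cite{Simonett}. Wu \cite{Wu} adapted their method to complex hyperbolic space, and Williams and Wu \cite{WW} adapted it to a class of Einstein metrics and to algebraic solitons on solvable Lie groups. Our aim is to reach the results of \cite{WW} by a shorter route.

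Let $(M^n,g)$ be a complete Ricci soliton,
\begin{equation}\label{eq:soliton}
\rc(g)=\lambda g+\half\Lie_Xg .
\end{equation}
Then $g$ is a fixed point of the \emph{curvature-normalized Ricci flow} of \cite{GIK06},
\begin{equation}\label{eq:rf}
\p_t\tilde g=-2\rc(\tilde g)+2\lambda\tilde g+\Lie_X\tilde g,
\end{equation}
and of the \emph{curvature-normalized Ricci--DeTurck flow} \cite[(2.3)]{WW},
\begin{equation}\label{eq:rdf}
\p_t\tilde g=-2\rc(\tilde g)+2\lambda\tilde g+\Lie_X\tilde g+\Lie_W\tilde g,
\qquad W^c=\tilde g^{ab}(\tilde\Gamma_{ab}^c-\Gamma_{ab}^c).
\end{equation}
The linearization of \eqref{eq:rdf} at $g$ is $\LL=\Delta_L+2\lambda+\Lie_X$, with $\Delta_L$ the Lichnerowicz Laplacian. We call $g$ \emph{strictly linearly stable} if, for some $\epsilon>0$,
\begin{equation}\label{eq:stable}
(\LL k,k)\le-\epsilon\|k\|^2
\end{equation}
in $L^2$ for every smooth, compactly supported symmetric $2$-tensor $k$. Both theorems of \cite{WW} will be obtained from the following one.

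\begin{thm}\label{thm:main}
Let $(M^n,g)$ be a Ricci soliton such that
\begin{itemize}
\item[(a)] $g$ is strictly linearly stable;
\item[(b)] $g$ has bounded geometry and $X$ is complete.
\end{itemize}
Given $\eta\in(0,1)$ and $\omega\in(0,\epsilon)$, there are constants $\delta,C_j>0$ with the following property. If $\|h_0\|+\|h_0\|_{C^{1+\eta}}<\delta$, then \eqref{eq:rdf} has a unique solution $g+h(t)$ with $h(0)=h_0$. It exists for all $t\ge0$, and
\[
\|h(t)\|_{C^j}\le C_je^{-\omega t}\|h_0\|\qquad\text{for all } t\ge1,\ j\ge0 .
\]
\end{thm}

The closest earlier argument is the $L^2$ method of Schn\"urer, Schulze, and Simon \cite{SSS} for hyperbolic space. Kr\"oncke \cite[Section 4]{Kroencke} observed that it applies to strictly stable negative Einstein metrics of bounded geometry, so that case of Theorem \ref{thm:main} is essentially known. Deruelle \cite{Deruelle} extended the method to gradient solitons, using a measure weighted by the potential; algebraic solitons in general have no potential. These proofs solve nonlinear Dirichlet problems on an exhaustion, prove nonlinear derivative estimates, pass to a limit, interpolate from $L^2$ to $C^0$, and then continue the solution in time. In return they allow initial data that are bounded in $L^2$ and small only in $C^0$.

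For the $C^{1+\eta}$ data of \cite{WW}, all of these steps can be skipped, and so can the interpolation spaces, sectorial operators, and Simonett's theorem. We pull back by the flow of $X$, which removes the unbounded coefficient of $\LL$. The energy identity then bounds solutions of the \emph{linear} equation in $L^2(M\times[0,\infty))$, and this controls the error term in the local Schauder estimate. So the linear equation is solvable with a bound that is uniform in time, and the contraction principle produces the global solution in one step. Writing the nonlinearity in divergence form and solving by a global fixed point is an idea of Koch and Lamm \cite{KL}. It was used with a moving background in \cite{DL,CW}. The way we absorb gradient terms in the energy inequality follows \cite{SSS,Deruelle}.

We turn to the two settings of \cite{WW}. A \emph{weight} is a positive function $w$ with $\log w$ Lipschitz and $1/w\in L^2$. The spaces $\fh^{j+\alpha}_\tau$ of \cite{WW} carry the norm $C^{j+\alpha}_w$ for a particular weight; see Subsection \ref{sec:spaces}.

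\begin{thm}\label{thm:einstein}
Let $(M^n,g)$ be complete, take $X=0$, and suppose that
\begin{itemize}
\item[(a)] $g$ is Einstein and strictly linearly stable;
\item[(b)] $g$ has positive injectivity radius.
\end{itemize}
Given a weight $w$ and $\eta,\rho\in(0,1)$, there are constants $\delta,\sigma,C>0$ and $\theta\in(0,1]$ with the following property. If $\|h_0\|_{C^{1+\eta}_w}<\delta$, then the conclusions of Theorem \ref{thm:main} hold, and
\begin{equation}\label{eq:weighted}
\|h(t)\|_{C^{2+\rho}_{w^\theta}}\le Ce^{-\sigma t}\|h_0\|_{C^{1+\eta}_w}\qquad\text{for } t\ge1 .
\end{equation}
One can take $\theta=1$ if and only if, for some $\sigma,C>0$ and all smooth compactly supported $k$,
\begin{equation}\label{eq:lin-weighted}
\|e^{t\LL}k\|_{C^0_w}\le Ce^{-\sigma t}\|k\|_{C^{1+\eta}_w}\qquad\text{for } t\ge1 .
\end{equation}
\end{thm}

Theorem 1.1 of \cite{WW} assumes infinite injectivity radius and a special global chart, and asserts convergence with $\theta=1$. It treats \eqref{eq:stable} as equivalent to negativity of the spectrum of $\LL$, which Simonett's theorem requires in the weighted space. Since $\LL$ is sectorial there \cite{BGIM1}, that spectral condition implies \eqref{eq:lin-weighted}. If linear stability is understood in this spectral sense, Theorem \ref{thm:einstein} therefore gives their full conclusion. If it means only \eqref{eq:stable}, then \emph{convergence with $\theta=1$ is false in general}, as Proposition \ref{prop:example} shows.

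An \emph{algebraic soliton} is a left-invariant metric on a Lie group whose Ricci endomorphism is $\lambda\id+D$ for a derivation $D$ of the Lie algebra.

\begin{thm}\label{thm:soliton}
Suppose that
\begin{itemize}
\item[(a)] $g$ is an algebraic soliton on a simply connected solvable Lie group $M$;
\item[(b)] $g$ is strictly linearly stable.
\end{itemize}
Then Theorem \ref{thm:main} applies to $g$. In particular, let $R>0$ and $\eta,\rho\in(0,1)$ be arbitrary. For initial data close enough to $g$ in $\fh^{1+\eta}(B_R)$, the flow \eqref{eq:rdf} has a unique solution on $M\times[0,\infty)$, and it tends to $g$ at an exponential rate in $C^{2+\rho}(M)$, hence in the $\fh^{2+\rho}(B_R)$-norm.
\end{thm}

This contains \cite[Theorem 1.2]{WW}. The printed statement of that theorem names the flow \eqref{eq:rf}, but its proof concerns \eqref{eq:rdf}. For \eqref{eq:rf}, convergence holds only modulo diffeomorphisms (Remark \ref{rem:gauge}). Williams and Wu ask what decay at infinity is sufficient for stability of a soliton; Theorem \ref{thm:soliton} shows that smallness in $L^2\cap C^{1+\eta}$ is enough. It applies to every metric, Einstein or not, in the list of Jablonski, Petersen, and Williams \cite{JPW}, for instance to all two-step nilsolitons and all nilsolitons of dimension at most six.

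Section \ref{sec:prelim} fixes conventions and removes $X$ from the equation. Section \ref{sec:linear} introduces the norms and proves the linear estimate. Section \ref{sec:dynamical} contains the proofs of the three theorems. The two classical facts about linear parabolic systems that we use are stated in the appendix. No result of \cite{WW} is used.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
Unless stated otherwise, pointwise norms, the connection $\nabla$, and the distance $d$ are those of $g$. The $L^2$ pairing and norm are $(\cdot,\cdot)$ and $\|\cdot\|$, and $\mathcal S^2_c$ is the space of smooth, compactly supported symmetric $2$-tensors. We write $Ju=(u,\nabla u)$, and $S*T$ for a linear combination of contractions of $S\otimes T$. The value of a constant $C$ may vary.

A \emph{solution} of \eqref{eq:rdf} is a family of metrics that is continuous for $t\ge0$, is smooth and satisfies the equation for $t>0$, and has $\tilde g$, $\tilde g^{-1}$, and $\nabla\tilde g$ bounded on compact time intervals. Uniqueness refers to this class.

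\subsection{Geometric assumptions}\label{sec:geometry}
A complete metric has \emph{bounded geometry} if its injectivity radius is positive and each $\nabla^j\Rm$ is bounded. We may then fix $r>0$ so that, in normal coordinates on balls of radius $2r$, the metric and its inverse have uniformly bounded derivatives of each order \cite{Eichhorn}. By volume comparison, $\|e^{-Kd(x,\cdot)}\|$ is bounded independently of $x$ when $K$ is large. There are also cutoffs $\varphi_i\in C^\infty_c(M)$, uniformly bounded in $C^2$, that eventually equal $1$ on any given compact set.

Assume from now on the hypotheses of Theorem \ref{thm:main}. Let $\Phi_t$ be the flow of $X$, and set
\[
g_t=\Phi_{-t}^*g,\qquad\text{so that}\qquad \p_tg_t=-2\rc(g_t)+2\lambda g_t .
\]
We write $(\cdot,\cdot)_t$, $\|\cdot\|_t$, and $B_t(x,r)$ for the pairing, norm, and balls of $g_t$. All $g_t$-covariant derivatives of $\p_tg_t$ are bounded. Integrating in $t$, as in \cite[Lemma 2.4]{Hamilton}, shows that on bounded time intervals $g_t$ is uniformly equivalent to $g$ and has bounded derivatives of each order. (In our two applications this is immediate, because $g_t$ is either constant or left-invariant.) The pair $(g_s,g_t)$ is isometric to $(g,g_{t-s})$. Hence, in $g_s$-normal coordinates on $B_s(x,2r)$, the metrics $g_t$ with $|t-s|\le1$ obey bounds \emph{independent of $x$ and $s$}.

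\subsection{The flow without the drift term}

\begin{lemma}\label{lem:moving}
The family $\tilde g=g+h$ satisfies \eqref{eq:rdf} if and only if $u=\Phi_{-t}^*h$ satisfies
\begin{equation}\label{eq:linear}
\p_tu=A_tu+f+\dv F,\qquad A_t=\Delta_L+2\lambda,
\end{equation}
with $(f,F)=P(Ju)$ given by
\begin{equation}\label{eq:P}
\begin{aligned}
f&=G^{-1}*G^{-1}*\nabla u*\nabla u+G^{-1}*\Rm*u*u,\\
F^a&=(G^{ab}-g_t^{ab})\nabla_bu .
\end{aligned}
\end{equation}
Here $G=g_t+u$, and all geometric operations on $u$ are taken with respect to $g_t$.
\end{lemma}

\begin{proof}
Shi's formula \cite[Lemma 2.1]{Shi} reads
\[
-2\rc(\tilde g)+\Lie_W\tilde g=\tilde g^{ab}\nabla_a\nabla_bh+\tilde g^{-1}*\tilde g*\Rm+\tilde g^{-1}*\tilde g^{-1}*\nabla h*\nabla h .
\]
Expand \eqref{eq:rdf} in $h$, using $\tilde g^{-1}=g^{-1}+\tilde g^{-1}*h$. The constant term vanishes by \eqref{eq:soliton}, and the linear term is $\LL h$. Since $2\lambda\tilde g+\Lie_X\tilde g$ is affine in $h$, the remainder comes from Shi's formula alone. It takes the form $f+\dv F$ once $\nabla_a$ is moved to the front of $(\tilde g^{ab}-g^{ab})\nabla_a\nabla_bh$. Finally, $\p_tu=\Phi_{-t}^*(\p_th-\Lie_Xh)$, and the remaining terms are natural under pullback.
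\end{proof}

Thus $X$ has disappeared, and $P$ is a smooth fibrewise map that vanishes to second order at $Ju=0$.

\section{H\"older spaces and the linear estimate}\label{sec:linear}

\subsection{The norms}\label{sec:spaces}

\begin{defn}
For a tensor $h$ on $M$ and a positive function $w$, let
\[
\|h\|_{C^{j+\alpha}_w}=\sup_{x\in M}w(x)\|h\|_{C^{j+\alpha}(B_0(x,r))}\qquad(0\le\alpha<1),
\]
computed in normal coordinates at $x$. We omit $w$ when $w=1$.
\end{defn}

The space $\fh^{j+\alpha}(B_R)$ of \cite{WW} is the $C^{j+\alpha}$-closure of the smooth tensors supported in a geodesic ball $B_R$. Their space $\fh_\tau^{j+\alpha}$ is the $C_w^{j+\alpha}$-closure of $\mathcal S^2_c$ for $w=f_\tau(1+d(O,\cdot))^{1/2}$. Here $O$ is a base point, $\tau>0$, and $f_\tau(R)=e^{(n+\tau)R}$, or $R^{n+\tau}$ in nonnegative curvature.\footnote{Their norm is a supremum over annuli of fixed width, which is equivalent to a supremum over balls. It is written in terms of components in a chart, but is used in \cite[Proposition 3.9]{WW} as a bound for $|h|_g$ and $|\nabla h|_g$. Accordingly, we measure tensors with $g$.} Their condition (2.1) on $f_\tau$ gives $1/w\in L^2$, so $w$ is a weight.

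\begin{defn}
For $x\in M$ and integers $m\ge0$, consider the cylinders
\[
Q=B_m(x,r)\times[m,m+1],\qquad Q'=B_m(x,2r)\times[\max(m-1,0),m+1].
\]
For a tensor $T$ on $M\times[0,\infty)$, let $|T|_\eta$ be the supremum over all $Q$ of its parabolic H\"older norm $C^{\eta,\eta/2}(Q)$, computed in $g_m$-normal coordinates at $x$. Set
\[
\|T\|_*=|T|_\eta+\Big(\int_0^\infty\|T\|_t^2\,dt\Big)^{1/2}.
\]
\end{defn}

By Subsection \ref{sec:geometry}, using $Q'$ in place of $Q$ gives an equivalent norm. We have $\|S*T\|_*\le C|S|_\eta\|T\|_*$. Now
\[
P(Ju)-P(Jv)=\Big(\int_0^1DP\big(sJu+(1-s)Jv\big)\,ds\Big)(Ju-Jv),
\]
and $DP(0)=0$. So whenever $\|Ju\|_*$ and $\|Jv\|_*$ are small,
\begin{equation}\label{eq:quadratic}
\|P(Ju)-P(Jv)\|_*\le C\big(\|Ju\|_*+\|Jv\|_*\big)\|Ju-Jv\|_* .
\end{equation}

\subsection{The linear estimate}

\begin{prop}\label{prop:linear}
Let $u_0\in L^2\cap C^{1+\eta}$, and let $f,F$ be given with $\|(f,F)\|_*<\infty$. Then \eqref{eq:linear} has a unique weak solution with $u(0)=u_0$ that lies in $L^2(0,T;H^1)$ for every $T$. There are constants $c,C_0>0$, independent of the data, such that
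\begin{gather}
\frac{d}{dt}\|u\|_t^2+2\omega\|u\|_t^2+c\|Ju\|_t^2\le c^{-1}\|(f,F)\|_t^2,\label{eq:energy}\\
\|Ju\|_*\le C_0\big(\|u_0\|+\|u_0\|_{C^{1+\eta}}+\|(f,F)\|_*\big).\label{eq:global}
\end{gather}
\end{prop}

\begin{proof}
On $[0,T]$, write \eqref{eq:linear} in terms of the connection of $g$. It becomes a uniformly parabolic system in divergence form, with bounded coefficients and with source in $L^2(0,T;H^{-1})$. Theorem \ref{thm:lions} gives existence and uniqueness.

For a time-independent $k\in\mathcal S^2_c$, define
\[
q_t(k)=(A_tk,k)_t+\half\frac{d}{dt}\|k\|_t^2 .
\]
Since $\|k\|_t=\|\Phi_t^*k\|$, we have $q_t(k)=(\LL\Phi_t^*k,\Phi_t^*k)\le-\epsilon\|k\|_t^2$. Since the curvature and $\p_tg_t$ are bounded, we also have $q_t(k)\le-\|Jk\|_t^2+C\|k\|_t^2$. Add $1-c$ times the first inequality to $c$ times the second. For small $c$, the result is
\[
q_t(k)\le-\omega\|k\|_t^2-c\|Jk\|_t^2 ,
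\]
and this extends to $k\in H^1$ by continuity.

The identity $\half\frac{d}{dt}\|u\|_t^2=q_t(u)+(\p_tu-A_tu,u)_t$ holds for smooth $u$ with compact support. By density, its integrated form holds on $L^2(0,T;H^1)\cap H^1(0,T;H^{-1})$. For our solution the last term is
\[
(f,u)_t-(F,\nabla u)_t\le\tfrac c2\|Ju\|_t^2+\tfrac1{2c}\|(f,F)\|_t^2 ,
\]
which proves \eqref{eq:energy}.

Integrating \eqref{eq:energy} over $[0,\infty)$ bounds the $L^2$ part of $\|Ju\|_*$. For the H\"older part, apply Theorem \ref{thm:schauder}(i) to each pair $Q\subset Q'$. The constant is uniform by Subsection \ref{sec:geometry}, so
\[
|Ju|_\eta\le C\Big[\Big(\int_0^\infty\|u\|_t^2\,dt\Big)^{1/2}+|(f,F)|_\eta+\|u_0\|_{C^{1+\eta}}\Big].
\]
The integral has just been estimated, and \eqref{eq:global} follows.
\end{proof}

\section{Dynamical stability}\label{sec:dynamical}

\subsection{Solitons of bounded geometry}

\begin{proof}[Proof of Theorem \ref{thm:main}]
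\emph{Existence.} Put $a=\|h_0\|+\|h_0\|_{C^{1+\eta}}$, and consider the complete metric space of tensors $v$ with $\|Jv\|_*\le2C_0a$. Send $v$ to the solution of \eqref{eq:linear} with initial value $h_0$ and source $P(Jv)$. By \eqref{eq:quadratic} and \eqref{eq:global}, the image of $v$ has norm at most $C_0a+Ca^2$, and the map has Lipschitz constant at most $Ca$. For small $\delta$ it therefore has a fixed point $u$, defined on $M\times[0,\infty)$, with
\begin{equation}\label{eq:small}
\|Ju\|_*\le2C_0a .
\end{equation}

\emph{Decay.} By \eqref{eq:small}, $|P(Ju)|\le C\delta|Ju|$ pointwise. For small $\delta$, the right side of \eqref{eq:energy} is thus at most $c\|Ju\|_t^2$. Hence $\|u(t)\|_t\le e^{-\omega t}\|h_0\|$.

By \eqref{eq:P}, $u$ also solves a homogeneous linear system
\[
\p_tu=\nabla_a(G^{ab}\nabla_bu)+b_1*\nabla u+b_0*u,
\]
in which $G^{-1}$, $\nabla G^{-1}$, $b_1$, and $b_0$ are smooth functions of $Ju$. Apply Theorem \ref{thm:schauder}(ii) repeatedly on shrinking cylinders. Each application bounds one more derivative of $u$, and so of the coefficients. We find that $u$ is smooth for $t>0$, and that
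\begin{equation}\label{eq:interior}
\|u(t)\|_{C^j(B_t(x,r))}\le C_j\|u\|_{L^2(B_t(x,2r)\times[t-1,t])}\qquad\text{for }t\ge1 .
\end{equation}
The right side is at most $C_je^{-\omega t}\|h_0\|$. As $\Phi_t$ is an isometry from $g$ to $g_t$, the tensor $h=\Phi_t^*u$ gives a solution of \eqref{eq:rdf} with the stated bounds.

\emph{Uniqueness.} We use the usual weighted energy argument; compare \cite{Kotschwar}. Let $u$ and $v$ come from two solutions on $[0,T]$. By \eqref{eq:P}, their difference $z$ satisfies
\begin{equation}\label{eq:difference}
\p_tz=\nabla_a(G^{ab}\nabla_bz+E^a)+E',\qquad |E|\le C|z|,\quad |E'|\le C|Jz| .
\end{equation}
Let $\chi=e^{-Kd(x,\cdot)}$ with $K$ large. Then $\chi\in L^2$ and $|\nabla\chi|\le C\chi$. Since $Jz$ is bounded, we may pair \eqref{eq:difference} with $\chi^2z$ and integrate by parts. For some $c'>0$ this gives
\begin{equation}\label{eq:gronwall}
\frac{d}{dt}\|\chi z\|_t^2\le-c'\|\chi\nabla z\|_t^2+C\|\chi z\|_t\|\chi Jz\|_t\le C\|\chi z\|_t^2 .
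\end{equation}
So $z(0)=0$ implies $z=0$.
\end{proof}

\subsection{Einstein metrics}
Here $X=0$, so $g_t=g$, $A_t=\LL$, and $u=h$.

\begin{proof}[Proof of Theorem \ref{thm:einstein}]
Bounded Ricci curvature and positive injectivity radius give harmonic charts of uniform size with uniform $C^{1+\alpha}$ control of the metric \cite{Anderson}. The Einstein equation is elliptic in these charts, so $g$ has bounded geometry. A weight is then bounded below, and $\|h_0\|\le\|1/w\|\,\|h_0\|_{C^0_w}$. Hence Theorem \ref{thm:main} applies, and only the weighted estimates remain.

Both $z=h$ and $z=e^{t\LL}k$ satisfy equations of the form \eqref{eq:difference}, with constants independent of $T$. So they satisfy \eqref{eq:gronwall}. If $\ell$ is the Lipschitz constant of $\log w$, then $w(x)\chi/w\le e^{-(K-\ell)d(x,\cdot)}$, which is bounded in $L^2$ for large $K$. Therefore
\begin{equation}\label{eq:growth}
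w(x)\|z(t)\|_{L^2(B_0(x,2r))}\le Ce^{Ct}\|z(0)\|_{C^0_w}\qquad\text{for }t\ge0 .
\end{equation}
With \eqref{eq:interior}, this yields
\begin{equation}\label{eq:growth2}
\|h(t)\|_{C^4_w}\le Ce^{Ct}\|h_0\|_{C^0_w}\qquad\text{for }t\ge1 .
\end{equation}
By the definition of the norms, $\|h\|_{C^4_{w^\theta}}\le\|h\|_{C^4_w}^\theta\|h\|_{C^4}^{1-\theta}$. This proves \eqref{eq:weighted} as soon as $C\theta<(1-\theta)\omega$.

Now assume \eqref{eq:lin-weighted}. It also holds for $t\le1$, by \eqref{eq:growth} and Theorem \ref{thm:schauder}(i). Approximating $k$ by $\varphi_ik$ extends it to all smooth $k$ with $\|k\|_{C^2_w}<\infty$. Let $N=\p_th-\LL h$. For $s\ge1$, \eqref{eq:P} and Theorem \ref{thm:main} give
\[
\|N(s)\|_{C^2_w}\le C\|h(s)\|_{C^4}\|h(s)\|_{C^4_w}\le C\delta e^{-\omega s}\|h(s)\|_{C^4_w}.
\]
The number $\mu=\sup_{1\le t\le T}e^{\sigma t}\|h(t)\|_{C^4_w}$ is finite by \eqref{eq:growth2}. Duhamel's formula
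\[
h(t)=e^{(t-1)\LL}h(1)+\int_1^te^{(t-s)\LL}N(s)\,ds
\]
shows that $e^{\sigma t}\|h(t)\|_{C^0_w}\le C\|h_0\|_{C^0_w}+C\delta\mu$ for $1\le t\le T$. Using \eqref{eq:interior} for $t\ge2$ and \eqref{eq:growth2} for $t\le2$, we get $\mu\le C\|h_0\|_{C^0_w}+C\delta\mu$, with $C$ independent of $T$. For small $\delta$, this gives \eqref{eq:weighted} with $\theta=1$.

Conversely, assume \eqref{eq:weighted} with $\theta=1$, and take $h_0=ak$ with $k\in\mathcal S^2_c$ and $a>0$ small. By \eqref{eq:quadratic}, \eqref{eq:global}, and \eqref{eq:small}, $h=ae^{t\LL}k+O(a^2)$ uniformly. Divide \eqref{eq:weighted} by $a$ and let $a\to0$ to obtain \eqref{eq:lin-weighted}.
\end{proof}

The next example is not needed for the proofs. It shows that $\theta=1$ cannot be reached from \eqref{eq:stable} alone. Let $M$ be hyperbolic space of dimension $n\ge3$ and curvature $-\kappa^2$. It satisfies \eqref{eq:stable} with $\epsilon=(n-2)\kappa^2$, by Koiso's Bochner formula (see \cite[Section 2]{JPW}). It also satisfies the other hypotheses of \cite[Theorem 1.1]{WW}.\footnote{Use the polar chart with Euclidean radius $\varrho=\sinh(2\kappa d(O,\cdot))$. In it, $\kappa^2g=\frac{d\varrho^2}{4(1+\varrho^2)}+\half(\sqrt{1+\varrho^2}-1)g_{S^{n-1}}$, and the Cartesian Christoffel symbols are bounded with all their derivatives. Also $|h|\le Ce^{4\kappa d(O,\cdot)}\max|h_{ij}|$. So for $\kappa\le\frac14$, the $L^1$ bound in Proposition \ref{prop:example} rules out convergence in $\fh_\tau$ even if tensors are measured by their components in this chart.} The weight $w=e^{(n+\tau)d(O,\cdot)/2}$ of $\fh_\tau$ has $1/w\in L^1$ when $n+\tau>2(n-1)\kappa$. This covers every $\tau>0$ if $\kappa\le\half$, and every $\tau>n-2$ if $\kappa=1$.

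\begin{prop}\label{prop:example}
On this space, let $w$ be a weight with $1/w\in L^1$. There is $k_0\in\mathcal S^2_c$ such that, for all small $a>0$, the solution with $h_0=ak_0$ has $\inf_t\|h(t)\|_{L^1}>0$. In particular, $h(t)$ does not tend to $0$ in $C^0_w$.
\end{prop}

\begin{proof}
Write $g=ds^2+e^{2\kappa s}\sum_idy_i^2$, and let $k=e^{2\kappa s}(dy_1^2-dy_2^2)$. This is the familiar cusp deformation; compare \cite{Bamler}. Both $k$ and $\nabla k$ are bounded. Moreover, $k$ is trace-free with $\Delta k=-2\kappa^2k$, so $\LL k=\Delta k+2\kappa^2k=0$. Take $k_0=\varphi k$ for a nonzero function $\varphi\ge0$ in $C_c^\infty(M)$.

By \eqref{eq:growth}, $h\in L^1(M\times[0,T])$ for each $T$. Pair \eqref{eq:linear} with $\varphi_ik$, integrate in time, and let $i\to\infty$. The term $(h,\LL(\varphi_ik))$ drops out by dominated convergence. Since $|P(Jh)|\le C|Jh|^2$, \eqref{eq:small} gives
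\[
|(h(t),k)-a(k_0,k)|\le C\int_0^\infty\|Jh\|^2\,dt\le Ca^2 .
\]
As $(k_0,k)>0$, for small $a$ we have $(h(t),k)\ge\half a(k_0,k)$ for all $t$. Finally, $(h,k)\le C\|h\|_{L^1}\le C\|h\|_{C^0_w}$.
\end{proof}

For $\kappa=1$, this complements the convergence obtained in \cite[Section 3]{BGIM2} with the factor $e^{\beta d(O,\cdot)}$ for $0<\beta<n-1$.

\subsection{Algebraic Ricci solitons}

\begin{proof}[Proof of Theorem \ref{thm:soliton}]
A left-invariant metric has bounded geometry. Since $M$ is simply connected, $e^{tD}$ integrates to a one-parameter group $\Phi_t$ of automorphisms of $M$, whose generator $X$ is complete. The metric $\Phi_t^*g$ is left-invariant and equals $g(e^{tD}\cdot,e^{tD}\cdot)$ at the identity. As $D$ is symmetric, $\half\Lie_Xg=g(D\cdot,\cdot)=\rc(g)-\lambda g$. So $X$ is the soliton field, and Theorem \ref{thm:main} applies.

An element $h_0$ of $\fh^{1+\eta}(B_R)$, extended by zero, lies in $C^{1+\eta}(M)$ and satisfies $\|h_0\|\le\vol(B_R)^{1/2}\sup|h_0|$. Theorem \ref{thm:main} with $j=3$ now gives the last assertion.
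\end{proof}

\begin{remark}\label{rem:gauge}
For smooth initial data, let $\psi_t$ be generated by the bounded vector field $-\Phi_{-t}^*W$. Then $\Phi_t^*\psi_t^*\Phi_{-t}^*\tilde g(t)$ solves \eqref{eq:rf} for all $t\ge0$, and it converges exponentially to $g$ modulo diffeomorphisms.

The diffeomorphisms cannot be omitted. Let $\phi$ be a diffeomorphism supported in $B_R$ and close to the identity map, which fixes the identity element $O$ and has $d\phi_O=(1+a)\id$ with $a>0$. The solution of \eqref{eq:rf} starting at $\phi^*g$ is $(\Phi_{-t}\circ\phi\circ\Phi_t)^*g$. At $O$ it equals $(1+a)^2g$ for all $t$.
\end{remark}

\appendix

\section{Linear parabolic theory}

The first result is due to J.-L.~Lions; see \cite[Theorem 10.9]{Brezis}.

\begin{thm}\label{thm:lions}
Let $V\subset H$ be a continuous and dense inclusion of separable Hilbert spaces. Let $\mathfrak a_t$, $0\le t\le T$, be a measurable and uniformly bounded family of bilinear forms on $V$, with $\mathfrak a_t(v,v)\ge c\|v\|_V^2-C\|v\|_H^2$ for some $c>0$. Given $u_0\in H$ and $\xi\in L^2(0,T;V')$, there is a unique
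\[
u\in L^2(0,T;V)\cap H^1(0,T;V')\subset C([0,T];H)
\]
with $u'+\mathfrak a_t(u,\cdot)=\xi$ and $u(0)=u_0$.
\end{thm}

The second is the local Schauder estimate; see \cite[Chapters IV--VI]{Lieberman}, and \cite{LSU,Schlag} for systems. We write $|\cdot|_{\eta;Q}$ for the norm of $C^{\eta,\eta/2}(Q)$, and $\p$ for spatial derivatives.

\begin{thm}\label{thm:schauder}
Let $B\Subset B'$ be balls in $\RR^n$, let $0\le s<T$, and set $Q=B\times[s,T]$ and $Q'=B'\times[0,T]$. Let $u$ be a vector-valued weak solution, with $u,\p u\in L^2(Q')$, of
\[
\p_tu=\p_i(a^{ij}\p_ju)+b^i\p_iu+cu+f+\p_iF^i ,
\]
where the $a^{ij}$ are scalar and uniformly elliptic, and $b^i$ and $c$ are matrices.
\begin{itemize}
\item[(i)] If $a,b,c,f,F\in C^{\eta,\eta/2}(Q')$, then
\[
|(u,\p u)|_{\eta;Q}\le C\big(\|u\|_{L^2(Q')}+|(f,F)|_{\eta;Q'}+\|u(0)\|_{C^{1+\eta}(B')}\big).
\]
The last term may be omitted if $s>0$.
\item[(ii)] Suppose that $s>0$, that $f$ and $F$ vanish, and that $a,\p a,b,c$ and their spatial derivatives of order at most $m$ lie in $C^{\eta,\eta/2}(Q')$. Then
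\[
|\p^ju|_{\eta;Q}\le C\|u\|_{L^2(Q')}\qquad\text{for }j\le m+2 .
\]
\end{itemize}
The constants depend only on the dimensions, $\eta$, $m$, the cylinders, the ellipticity constant, and the indicated norms of the coefficients.
\end{thm}

\end{document}
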